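\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\bt}{{\scriptstyle\blacktriangle}}
\newcommand{\bl}{{\scriptstyle\blacklozenge}}
\newcommand{\ws}{{\scriptstyle\square}}
\newcommand{\bc}{{\bullet}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\exc}{\mathrm{exc}}

\begin{document}
\title[A short proof of the rewiring bijection]{Two parenthesis systems, one permutation: a short proof of the rewiring bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Duchi and Schaeffer states that an operation called \emph{rewiring} is a bijection from non-negative trees, which interpret order one catalytic equations, to balanced companion trees, which lead to context-free specifications. We give a short self-contained proof of this theorem, for the same bijection and for arbitrary necklaces and excess.

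Rewiring and its inverse are each defined by matching parentheses along the contour of a tree. We observe that the product of the contour by the matching is the same permutation on both sides. The theorem then follows from the usual coding of plane trees by parentheses.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Order one catalytic equations and rewiring.}
Many recursive decompositions of maps, permutations or $\lambda$-terms translate into an \emph{order one catalytic equation}
\begin{equation}\label{eq:cat}
F(t,u)=t\,Q\left(F(t,u),\frac{F(t,u)-F(t,0)}{u},u\right),
\end{equation}
in which $Q(v,w,u)$ is known. For polynomial $Q$ the solution is algebraic, and the method of Bousquet-M\'elou and Jehanne \cite{BMJ} expresses $f=F(t,0)$ explicitly (see \cite{DNY,S23}):
\begin{equation}\label{eq:f}
f=C_\ws-C_\bl C_\bt,\qquad \frac{df}{dt}=(1+C_\bc)\,Q,
\end{equation}
where $Q$ and its derivatives are evaluated at $(C_\ws,C_\bt,C_\bl)$, and
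\begin{equation}\label{eq:sys}
C_\ws=tQ,\quad C_\bc=t(1+C_\bc)Q'_v,\quad C_\bl=t(1+C_\bc)Q'_w,\quad C_\bt=t(1+C_\bc)Q'_u.
\end{equation}

Duchi and Schaeffer \cite{DS} explained these formulas bijectively. Their \emph{non-negative $\cQ$-trees} are counted by~\eqref{eq:cat} and their \emph{$\cQ$-companion trees} by~\eqref{eq:sys}. Their main theorem \cite[Theorem~1]{DS}, which is Theorem~\ref{thm:main} below, passes from the first family to the second by moving one end of some of the edges. Related redirections of edges occur in the study of parking on random trees, see \cite{Contat} and the discussion in \cite{CC}.

The only proof of this theorem that we know of is the original one. It uses the opening and closure of tree-rooted blossoming maps, two lemmas on the resulting plane maps, and an induction on the size in each direction. The second induction requires a classification of the subtrees of a balanced tree, and hence a notion of balance for four kinds of roots. The aim of this article is to give a proof that needs none of these steps.

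\subsection{One identity for both directions}
Rewiring replaces edges $\{x,r\}$ by edges $\{x,b\}$. To find $b$ one matches $x$ with $b$ as parentheses around the first tree, and to recover $r$ one matches $r$ with $b$ around the second tree. Our proof rests on the identity between transpositions
\[
(x\;r)(x\;b)=(x\;b)(r\;b).
\]
It implies that the contour multiplied by the matching is the same permutation $\pi$ for both trees. Whether a matching is the parenthesis matching can be read on the cycles of $\pi$, by a criterion that is the same on both sides. The condition on defects is read there too.

The trees, the bijection and the theorem are due to Duchi and Schaeffer, and so is the direct implication of our Lemma~\ref{lem:tree}. Writing contours and faces as products of permutations is classical \cite{Cori,CH}, as is reading two parenthesis systems along one contour \cite{Mullin,B1}. The case where the two systems share their opening letters is that of Kreweras words, which Bernardi related to maps \cite{B2}. Our Lemma~\ref{lem:par} is the familiar coding of plane trees, stated in this language. What we add is the use of the above identity, the converse in Lemma~\ref{lem:tree}, and a stability argument which shows without induction that inverse rewiring produces a tree. No result of the cited works is used in the proof.

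The article is organized as follows. Section~\ref{sec:Q} contains the definition of rewiring and the two lemmas. The theorem is stated and proved in Section~\ref{sec:C}. Section~\ref{sec:ex} gives an example and recalls how Formulas~\eqref{eq:f} follow.

\section{Non-negative $\cQ$-trees and their contours}\label{sec:Q}
\subsection{Necklaces, trees and excess}
A \emph{necklace} is a clockwise cycle of \emph{pearls}, formed of one $\ws$-pearl and a word on $\{\bc,\bl,\bt\}$. Fix any set $\cQ$ of necklaces. We consider finite graphs whose vertices are copies of elements of $\cQ$ and whose edges join pearls, with at most one edge at each pearl. A pearl with no edge is \emph{free}. An edge is \emph{black} if its ends are $\bc$ and $\ws$, \emph{red} if they are $\bl$ and $\ws$, and \emph{blue} if they are $\bl$ and $\bt$.

A \emph{rooted $\cQ$-tree} $\tau$ is such a graph which is a tree, has only black and red edges, and whose free pearls are the $\bt$-pearls and one $\ws$-pearl $o$, the \emph{root}. Every other $\ws$-pearl thus joins its necklace to the parent necklace. For a pearl $x$, let $\tau_x$ consist of $x$ and all that lies below it: the subtree attached to $x$ for a $\bc$- or $\bl$-pearl, the necklace of $x$ and its descendants for a $\ws$-pearl, and nothing for a $\bt$-pearl. The \emph{excess} of $x$ is
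\[
\exc(x)=|\tau_x|_\bt-|\tau_x|_\bl,
\]
and that of $\tau$ is $\exc(o)$. The tree is \emph{non-negative} if $\exc(x)\geq0$ for all pearls $x$. We write $\mathcal F_k$ for the class of non-negative $\cQ$-trees with excess $k$.

\subsection{Contour words and parentheses}
Let $P$ be a finite set with a distinguished element $o$. Permutations of $P$ are composed from right to left, and a permutation is \emph{cyclic} if it has only one cycle. For any permutation $\omega$, we write the cycle of $o$ as a word ending with $o$:
\[
W(\omega)=\omega(o)\;\omega^2(o)\cdots o.
\]
A \emph{pairing} $\alpha$ is a set of disjoint ordered pairs $(p,q)$ of distinct elements of $P\setminus\{o\}$. We call $p$ an \emph{opener} and $q$ a \emph{closer}, and also write $\alpha$ for the product of the transpositions $(p\;q)$. We say that
\begin{itemize}
\item $\alpha$ \emph{brackets} a word if each pair with one element in the word has both in it, the opener first, and no two such pairs cross. A letter lying strictly between the two elements of a pair is \emph{enclosed};
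\item a permutation is \emph{pointed} by $\alpha$ if each of its cycles contains exactly one element of the set formed by $o$ and the closers of $\alpha$.
\end{itemize}

View the cycles of a permutation $\theta$ as clockwise oriented vertices and the pairs of $\alpha$ as edges, and suppose that the component of $o$ is a tree. Walk clockwise around this tree, starting just after $o$, and record each element of $P$ when it is reached along its vertex. After recording $p$, the walk crosses the edge at $p$, if there is one, and then proceeds to $\theta\alpha(p)$. The resulting \emph{contour word} is therefore $W(\theta\alpha)$. It contains each element of the tree once. If an edge leads from $p$ down to $q$, then $p$ and the subtree attached to it form the factor $p\cdots q$.

\begin{lem}\label{lem:par}
Let $\alpha$ be a pairing.
\begin{itemize}
\item[(i)] If $\theta$ is pointed by $\alpha$, then $\alpha$ brackets $W(\theta\alpha)$.
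\item[(ii)] If $\omega$ is cyclic and $\alpha$ brackets $W(\omega)$, then $\omega\alpha$ is pointed by $\alpha$. Moreover an unpaired letter occurs in $W(\omega\alpha)$ if and only if it is not enclosed in $W(\omega)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Direct each edge from its opener to its closer. The vertex of $o$ has indegree $0$ and all others have indegree $1$. So the component of $o$ has one more vertex than edges: it is a tree, and its edges point away from $o$. These edges bracket its contour word $W(\theta\alpha)$, and the other pairs do not meet this word.

(ii) The permutation $\omega\alpha$ sends an unpaired letter to the next letter, and a paired letter to the one that follows its partner. Starting from the closer $q$ of a pair $(p,q)$, it thus returns to just after $p$ and moves to the right, jumping from each opener past the corresponding closer, until it is back at $q$. Hence the cycle of $q$ consists of $q$ and of the openers and unpaired letters whose innermost enclosing pair is $(p,q)$. Likewise the cycle of $o$ consists of the openers and unpaired letters that are not enclosed. These cycles cover $P$.
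\end{proof}

When some letters of a word are declared \emph{opening} and some others \emph{closing}, the \emph{parenthesis matching} is obtained by reading from left to right and pairing each closing letter with the last opening letter not yet paired, if there is one. As one sees by deleting innermost pairs one at a time:
\begin{itemize}
\item[(M)] a pairing of all the opening letters with closing letters is the parenthesis matching if and only if it brackets the word and encloses no unpaired closing letter.
\end{itemize}

\subsection{The rewiring of a rooted $\cQ$-tree}
In the contour word of a rooted $\cQ$-tree $\tau$, let the $\bl$-pearls be opening and the $\bt$-pearls be closing. Suppose that the parenthesis matching gives each $\bl$-pearl $x$ a partner $b(x)$. The \emph{rewiring} $\phi(\tau)$ is then the graph obtained by replacing the red edge at each $x$ by the blue edge $\{x,b(x)\}$.

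\begin{lem}\label{lem:tree}
A rooted $\cQ$-tree $\tau$ is non-negative if and only if $\phi(\tau)$ is defined and is a tree.
\end{lem}
\begin{proof}
For a $\bl$-pearl $x$, let $S_x$ be the set of necklaces below $x$. If $\exc(x)\geq0$, then $x$ is matched in $S_x$. Indeed $\tau_x$ is a factor beginning with $x$, and if $x$ were not matched within it, each of its $\bt$-pearls would be matched with one of its other $\bl$-pearls, giving $\exc(x)<0$.

Let $\tau$ be non-negative, and replace the red edges one at a time, deepest first. When the turn of $x$ comes, its red edge is still the only edge between $S_x$ and the other necklaces. The new blue edge joins the same two parts, so the graph remains a tree.

If $\tau$ is not non-negative, choose $x$ with $\exc(x)<0$ and $\tau_x$ minimal. It is a $\bl$-pearl, since a $\bt$-pearl has excess $1$ and the excess of a $\bc$- or $\ws$-pearl is a sum of excesses of pearls below it. The subtree on $S_x$ is then non-negative with excess $0$. Its $\bl$-pearls are matched inside it, and so use up all its $\bt$-pearls. No blue or black edge leaves $S_x$, and $\phi(\tau)$, if defined, is disconnected.
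\end{proof}

\section{$\cQ$-companion trees and the main bijection}\label{sec:C}
\subsection{Balance, defects and inverse rewiring}
A \emph{$\ws$-rooted $\cQ$-companion tree} $\tau'$ is a tree on necklaces of $\cQ$ with black and blue edges, with no free $\bc$- or $\bl$-pearl, and with a free $\ws$-pearl $o$ as root. Its free $\bt$-pearls are its \emph{defects}. It has $|\tau'|_\bc+|\tau'|_\bl+1$ vertices, hence $|\tau'|_\bl+1$ free $\ws$-pearls.

In the contour word of $\tau'$, let the free $\ws$-pearls other than $o$ be opening, and the $\bt$-pearls other than defects be closing. The tree is \emph{balanced} if the parenthesis matching pairs all these letters. In that case a defect is \emph{internal} if it is enclosed, and \emph{external} if not. The \emph{inverse rewiring} $\bar\phi(\tau')$ of a balanced tree is the graph obtained by replacing the blue edge $\{x,b(x)\}$ at each $\bl$-pearl $x$ by the red edge $\{x,r(x)\}$, where $r(x)$ is the $\ws$-pearl matched with $b(x)$.

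These are the definitions of \cite{DS}, where the matchings are performed cyclically and drawn as arcs around the tree. Let us spell out the translation.
\begin{itemize}
\item Around $\tau$, the arc of $x$ runs clockwise from the left corner of $x$. The contour passes this corner just before leaving $x$ by its red edge, that is, at the letter $x$. For non-negative $\tau$ every $\bl$-pearl is matched within the word, so the cyclic matching is the same as ours.
\item Around $\tau'$, the arc of $x$ runs counterclockwise from the right corner of $x$ to a free $\ws$-pearl. The contour passes this corner just after reaching $x$ by its blue edge, that is, at the letter $b(x)$. One free $\ws$-pearl is left over, and no arc passes over it. So it is $o$, which is the balance condition of \cite{DS}, exactly when our matching pairs all the opening and closing letters. The two matchings then agree, and a defect lies in a bounded face exactly when it is enclosed.
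\end{itemize}

\begin{thm}[Duchi and Schaeffer]\label{thm:main}
For every $k\geq0$, the maps $\phi$ and $\bar\phi$ are mutually inverse, necklace-preserving bijections between
\begin{itemize}
\item the class $\mathcal F_k$ of non-negative $\cQ$-trees of excess $k$,
\item and the class $\mathbf B_k$ of balanced $\ws$-rooted $\cQ$-companion trees having $k$ defects, all external.
\end{itemize}
\end{thm}

Neither map changes the necklaces, the root or the black edges. The excess on one side and the number of defects on the other both equal the number of $\bt$-pearls minus the number of $\bl$-pearls, so $k$ is preserved. The rest of the theorem is the content of Propositions~\ref{pro:direct} and~\ref{pro:inverse}.

\subsection{The common permutation}
Whether we start from $\tau\in\mathcal F_k$ or from $\tau'\in\mathbf B_k$, we have the following data: the set $P$ of pearls, the permutation $\sigma$ whose cycles are the necklaces, and the pairing $\beta$ formed by the black edges, with their $\ws$-ends as closers. We also have a bijection $r$ from the $\bl$-pearls to the non-root $\ws$-pearls without a black edge, and an injection $b$ from the $\bl$-pearls to the $\bt$-pearls. One of $r$ and $b$ is given by the edges, the other by the matching. With $x$ ranging over the $\bl$-pearls, put
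\[
\rho=\{(x,r(x))\},\qquad \lambda=\{(x,b(x))\},\qquad \mu=\{(r(x),b(x))\},
\]
and
\[
\omega=\sigma\beta\rho,\qquad \omega'=\sigma\beta\lambda .
\]
If the black and red edges form a tree, then $\omega$ is cyclic and $W(\omega)$ is the contour word of this tree. The same holds for $\omega'$ with the black and blue edges.

Both $\rho\lambda$ and $\lambda\mu$ are the product of the $3$-cycles $x\mapsto b(x)\mapsto r(x)\mapsto x$. We may therefore define
\begin{equation}\label{eq:pi}
\pi\;=\;\omega\lambda\;=\;\omega'\mu .
\end{equation}
Since $\lambda$ and $\mu$ have the same closers, \emph{$\pi$ is pointed by $\lambda$ if and only if it is pointed by $\mu$.} Finally, let $D$ be the set of $\bt$-pearls outside the image of $b$. They are unpaired in both $\lambda$ and $\mu$.

\begin{pro}\label{pro:direct}
If $\tau\in\mathcal F_k$, then $\tau'=\phi(\tau)$ belongs to $\mathbf B_k$ and $\bar\phi(\tau')=\tau$.
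\end{pro}
\begin{proof}
By Lemma~\ref{lem:tree}, $\tau'$ is a tree, hence a companion tree with set of defects $D$, and $\omega'$ is cyclic. By (M), $\lambda$ brackets $W(\omega)$ and encloses no element of $D$. By Lemma~\ref{lem:par}(ii), $\pi$ is pointed by $\lambda$, hence by $\mu$, and $W(\pi)$ contains $D$.

By Lemma~\ref{lem:par}(i), $\mu$ brackets $W(\pi\mu)=W(\omega')$. So $\mu$ is the parenthesis matching of $\tau'$ by (M), which means that $\tau'$ is balanced and $\bar\phi(\tau')=\tau$. As $W(\omega'\mu)=W(\pi)$ contains $D$, all defects are external by Lemma~\ref{lem:par}(ii).
\end{proof}

\begin{pro}\label{pro:inverse}
If $\tau'\in\mathbf B_k$, then $\tau=\bar\phi(\tau')$ belongs to $\mathcal F_k$ and $\phi(\tau)=\tau'$.
\end{pro}
\begin{proof}
Here $\omega'$ is cyclic, and $\mu$ brackets $W(\omega')$ and encloses no element of $D$. By Lemma~\ref{lem:par}(ii), $\pi$ is pointed by $\mu$, hence by $\lambda$, and $W(\pi)$ contains $D$. Also $\sigma$ is pointed by the pairing $\beta\cup\rho$, because each necklace has exactly one $\ws$-pearl. Since $\omega=\pi\lambda=\sigma\beta\rho$, two applications of Lemma~\ref{lem:par}(i) show that both $\lambda$ and $\beta\cup\rho$ bracket $W(\omega)$.

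The set of letters of $W(\omega)$ is thus stable under $\lambda$ and $\rho$ as well as $\omega$. It is then stable under $\omega\rho\lambda=\omega'$, which is cyclic, so it is all of $P$. Hence $\omega$ is cyclic and $\tau$ is connected. Having as many edges as $\tau'$, it is a tree, and so a rooted $\cQ$-tree with contour word $W(\omega)$.

As $W(\omega\lambda)=W(\pi)$ contains $D$, Lemma~\ref{lem:par}(ii) shows that $\lambda$ encloses no element of $D$. So $\lambda$ is the parenthesis matching of $\tau$ by (M), which means that $\phi(\tau)=\tau'$. This is a tree, so $\tau$ is non-negative by Lemma~\ref{lem:tree}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An example, and the context-free specification}\label{sec:ex}
\subsection{A tree with excess one}
Take $\sigma=(o\;x_1)(r_1\;x_2\;a)(r_2\;b_2\;b_1)(s\;d)$, where $o,r_1,r_2,s$ are $\ws$-pearls, $x_1,x_2$ are $\bl$-pearls, $b_1,b_2,d$ are $\bt$-pearls and $a$ is a $\bc$-pearl. Let $\tau$ have the black edge $\{a,s\}$ and the red edges $\{x_i,r_i\}$. The contour words of $\tau$ and $\phi(\tau)$, with their matchings, are
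\begin{align*}
W(\omega)&=[x_1\;[x_2\;b_2]\;b_1]\;r_2\;a\;d\;s\;r_1\;o,\\
W(\omega')&=x_1\;[r_2\;b_2]\;a\;d\;s\;[r_1\;x_2\;b_1]\;o.
\end{align*}
The pairs are nested in the first word and disjoint in the second. Both words give
\[
\pi=(b_2)\,(x_2\;b_1)\,(x_1\;r_2\;a\;d\;s\;r_1\;o),
\]
with the defect $d$ in the cycle of the root.

\subsection{Generating functions}
For completeness we recall from \cite{DS} how the theorem is applied. Let $Q(v,w,u)$ count the necklaces of $\cQ$ by their numbers of $\bc$-, $\bl$- and $\bt$-pearls. Companion trees rooted at a $\bc$-, $\bl$- or $\bt$-pearl are defined as above, except that the root is a free pearl of that type and is never counted as a defect. Let $C_\ws,C_\bc,C_\bl,C_\bt$ count by necklaces the companion trees without defects of each root type.

\begin{cor}[\cite{DS}]
These series satisfy System~\eqref{eq:sys}, and the solution of Equation~\eqref{eq:cat} satisfies~\eqref{eq:f}.
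\end{cor}
\begin{proof}
The root necklace of a non-negative tree carries a non-negative tree at each $\bc$-pearl, and one with positive excess at each $\bl$-pearl. This is Equation~\eqref{eq:cat}, so $f$ counts $\mathcal F_0$, and therefore $\mathbf B_0$. On the root necklace of a companion tree without defects, the non-root pearls $\bc$, $\bl$, $\bt$ carry trees rooted at $\ws$, $\bt$, $\bl$ respectively, and a non-root $\ws$-pearl carries a $\bc$-rooted tree or nothing. This is System~\eqref{eq:sys}.

Now forget the root of a $\ws$-rooted companion tree without defects. The cyclic matching singles out one free $\ws$-pearl, the balanced root, and puts the others in bijection with the blue edges. So $f$ counts the unrooted trees, and $C_\ws-f$ counts them with a marked blue edge. Cutting that edge gives $C_\ws-f=C_\bl C_\bt$. Decomposing at a marked necklace instead gives $t\,df/dt=t(1+C_\bc)Q$.
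\end{proof}

All these steps preserve necklaces, so an arbitrary series $Q$ is covered by giving the necklace $\bc^i\bl^j\bt^\ell$ the weight $[v^iw^ju^\ell]Q$.

\section{Conclusions}
Although the proof does not use plane maps, it can be pictured with them. The cycles of $\pi$ are the faces of the map that carries the black, red and blue edges together, called the closure in \cite{DS}. The two factorizations $\omega=\sigma\beta\rho=\pi\lambda$ express that a spanning tree and its dual tree have the same contour. Proposition~\ref{pro:inverse} uses this classical fact backwards: a tree of vertices and a tree of faces that share their contour must exhaust the map. This is what replaces the recursive analysis of balanced trees.

\end{document}
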